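# On the Discreteness of the Optimal Input for the AWGN Channel with Additive Radar Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the power-constrained complex Gaussian channel in which a radar adds a term of fixed amplitude and uniformly random phase. A theorem of Shahi, Tuninetti and Devroye states that the optimal input is unique, circularly symmetric, and supported on infinitely many concentric circles, only finitely many of which meet any bounded set. We give a short, self-contained proof that needs no weak derivatives, Bessel function estimates or Hankel transforms. Discreteness follows from one observation: a complex zero of the output density creates a branch point in the circular means of the log-density, and no other zero can cancel it. This observation also closes a gap in the original argument, which inverts the channel kernel on a class of functions where it is not injective.

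## I. Introduction

As radar bands are opened to commercial wireless services, receivers must operate under interference that is far from Gaussian. In the model of [1], a narrowband receiver sees the radar as an additive term with known amplitude and with a phase drawn uniformly at each channel use.

The main result of [1] is that any such interference, however weak, changes the optimal input from a Gaussian to one with a discrete modulus. The proof is long, and the noise has the awkward feature that its characteristic function vanishes on a family of circles. We ask (i) how little is needed to derive the result, and (ii) how those zeros should be handled.

### A. Past Work

Smith [2] proved that the amplitude-constrained real Gaussian channel has a discrete optimal input, by combining the Karush-Kuhn-Tucker (KKT) condition with the Identity Theorem. Shamai and Bar-David [3] treated the complex channel, where mass points become circles. Tchamkerten [4] extended the method to other noise densities. Our proof follows the same outline.

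Under an average power constraint, Das [5] showed that the noise tail decides whether the optimal input is bounded. Fahs and Abou-Faycal [6] did the same for general costs. Our proof that the support is infinite is an instance of their growth comparison. Discreteness for a class of real non-Gaussian noises is due to Fahs, Ajeeb and Abou-Faycal [7]. As in [1] and [7], we absorb the power cost into the convolution with the noise.

The closest work is [1], which we cite in its arXiv version. It passes to a non-additive kernel between squared moduli, whose analytic properties are established in eight appendices. It then inverts this kernel to conclude that a non-discrete optimal input would have a Gaussian output. Remark 1 below explains why that inversion is not justified. The difficulty is real: for uniform noise on the line, whose characteristic function also has zeros, Zhang [8] found an absolutely continuous optimal input with a non-Gaussian output.

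Finally, Alghamdi and Calmon [9] showed that a Gaussian-smoothed density with a polynomial logarithm is Gaussian. We need a similar conclusion when only a circular mean of the logarithm is known to be a polynomial.

### B. Contributions

We prove [1, Theorem 1] in full, without using any lemma of [1]. The channel is kept in additive form. Existence of an optimizer and the KKT condition then each take one application of Fatou's lemma, and circular symmetry follows from uniqueness.

The new ingredient is Proposition 1, which we have not seen elsewhere. Its proof compares two residues. The remaining steps are streamlined versions of standard arguments; in particular, Hadamard's theorem is used as in the classical proof of Cramér's decomposition theorem. We do not revisit the separate high-interference limit or the numerical results of [1].

### C. Paper organization

Section II sets up the problem, Section III states and proves the theorem, and Section IV offers closing comments. Three steps of the proof are carried out in the Appendices.

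## II. Problem formulation and preliminary results

Bold capitals denote complex random variables, $j=\sqrt{-1}$, and logarithms are natural. For densities and characteristic functions we identify $\mathbb C$ with $\mathbb R^2$, with inner product $\langle\cdot,\cdot\rangle$.

### A. System model

The memoryless channel is
$$
\mathbf Y=\mathbf X+\mathbf W,\qquad \mathbf W=ae^{j\Theta}+\mathbf Z,\qquad a:=\sqrt{\mathsf I}. \tag{1}
$$
Here $\Theta$ is uniform on $[0,2\pi]$, $\mathbf Z$ has density $e^{-|z|^2}/\pi$, and $\mathbf X,\Theta,\mathbf Z$ are independent. The input satisfies $\mathbb E|\mathbf X|^2\le\mathsf S$. We fix $\mathsf S>0$ and $\mathsf I>0$; the optimal input is zero if $\mathsf S=0$ and Gaussian if $\mathsf I=0$.

The noise has mean zero, a bounded continuous density $f_{\mathbf W}$, and characteristic function
$$
\mathbb E\,e^{j\langle\omega,\mathbf W\rangle}=J_0(a|\omega|)\,e^{-|\omega|^2/4}. \tag{2}
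$$
We use only two facts about the Bessel function $J_0$: it has positive zeros, and they are isolated.

### B. Channel Capacity

Write $h(f)=-\int f\log f$. The capacity at power $s\ge0$ is
$$
\mathsf C(s)=\sup_{\mathbb E|\mathbf X|^2\le s}I(\mathbf X;\mathbf Y)=\sup_{\mathbb E|\mathbf X|^2\le s}h(f)-h(f_{\mathbf W}), \tag{3}
$$
where the output density is
$$
f(y)=\frac1\pi\,\mathbb E\,e^{-|y-\mathbf V|^2},\qquad \mathbf V:=\mathbf X+ae^{j\Theta}. \tag{4}
$$
The density $f$ and the power are linear in the input law, and $h$ is strictly concave. Hence $\mathsf C$ is concave. It is also nondecreasing, with $\mathsf C(0)=0$.

### C. Trivial Bounds

By (4) and Jensen's inequality,
$$
0\le-\log f(y)\le\log\pi+\mathbb E|y-\mathbf V|^2. \tag{5}
$$
Thus $\log f$ is continuous with at most quadratic growth, and the entropies in (3) are finite.

Data processing gives $I(\mathbf X;\mathbf Y)\le I(\mathbf X;\mathbf X+\mathbf Z)$, so $\mathsf C(s)\le\log(1+s)$. Let $\lambda\ge0$ be the slope of a supporting line of $\mathsf C$ at $\mathsf S$:
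$$
\mathsf C(s)\le \mathsf C(\mathsf S)+\lambda(s-\mathsf S)\qquad\text{for all }s\ge0. \tag{6}
$$
Taking $s=0$ gives $\lambda\mathsf S\le\log(1+\mathsf S)$, and therefore $\lambda<1$.

## III. Main Result

**Theorem 1.** *Exactly one input distribution attains $\mathsf C(\mathsf S)$. Its phase is uniform on $[0,2\pi]$ and independent of its modulus. The modulus is discrete, and its mass points form a countably infinite set that meets every bounded interval in a finite set.*

*Proof.* An optimal input exists (see Appendix A). By strict concavity of $h$, all optimal inputs have the same output density. By (2), their characteristic functions then agree wherever $J_0(a|\omega|)\ne0$. This set is dense, so they agree everywhere by continuity, and the optimal law is unique.

Rotating an optimal input gives an optimal input, so the optimal law is rotation invariant. Equivalently, it is the law of $|\mathbf X|e^{j\Psi}$ with $\Psi$ uniform and independent of $|\mathbf X|$.

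From now on $\mathbf X$ is the optimal input and $f$ is its output density, which is also rotation invariant. The KKT condition (see Appendix B) reads
$$
\Delta(x):=h(f)+\lambda(|x|^2-\mathsf S)+\mathbb E\log f(x+\mathbf W)\ge0\quad\text{for all }x\in\mathbb C, \tag{7}
$$
with $\Delta(\mathbf X)=0$ almost surely. To separate the two parts of the noise, put
$$
M(x):=\mathbb E\log f(x+ae^{j\Theta}),\qquad g(x):=M(x)+\lambda|x|^2+h(f)-\lambda(\mathsf S+1).
$$
By (5), $g$ is continuous with at most quadratic growth, and
$$
\Delta(x)=\mathbb E\,g(x+\mathbf Z)=\frac{e^{-|x|^2}}{\pi}\int_{\mathbb R^2}e^{2\langle x,v\rangle}e^{-|v|^2}g(v)\,dv. \tag{8}
$$
The integral is a two-sided Laplace transform that converges everywhere. Hence the restriction of $\Delta$ to the real line extends to an entire function. Since $\Delta$ is continuous and rotation invariant, it vanishes on the support $\mathcal R\subset[0,\infty)$ of $|\mathbf X|$.

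There are three possibilities:

1. $\mathcal R$ has infinitely many points in some bounded interval;
2. $\mathcal R$ is finite;
3. $\mathcal R$ is infinite, with finitely many points in each bounded interval.

**Ruling out case 1.** In this case the Identity Theorem gives $\Delta=0$ on $\mathbb R$, and hence on $\mathbb C$ by rotation invariance. Uniqueness of the Laplace transform in (8) gives $g\equiv0$. Therefore $M(r)$ is a polynomial in $r\in\mathbb R$.

By (4), for real $r$,
$$
f(r)=\frac1\pi\,\mathbb E\exp\!\big(-(r-\Re\mathbf V)^2-(\Im\mathbf V)^2\big).
$$
For complex $r$ the integrand has modulus at most $e^{|r|^2}$. The right-hand side is thus an entire function of $r$, and it is even by symmetry. Consequently
$$
f(y)=\Phi(|y|^2),\qquad \Phi\text{ entire},\qquad |\Phi(u)|\le e^{|u|}.
$$
We now apply the following result, proved in Appendix C.

**Proposition 1.** *Let $a>0$, and let $\Phi$ be an entire function that is positive on $[0,\infty)$. If $M(r)=\mathbb E\log\Phi(|r+ae^{j\Theta}|^2)$ is a polynomial in $r\in\mathbb R$, then $\Phi$ has no zeros in $\mathbb C$.*

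By Hadamard's theorem [10, Ch. 5], a zero-free entire function with $|\Phi(u)|\le e^{|u|}$ has the form $e^{\alpha+\beta u}$. So $f$ is a Gaussian density, and the characteristic function of $\mathbf Y$ never vanishes. But that function has (2) as a factor, and (2) has zeros. Case 1 is impossible.

**Ruling out case 2.** Suppose that $|\mathbf X|\le\rho$ almost surely. Then (4) gives
$$
-\log f(y)\ge(|y|-\rho-a)_+^2,
$$
where $t_+=\max(t,0)$. The right-hand side is convex in $y$, and $\mathbb E\mathbf W=0$. Jensen's inequality yields
$$
\Delta(x)\le h(f)+\lambda(|x|^2-\mathsf S)-(|x|-\rho-a)_+^2 .
$$
Since $\lambda<1$, this is negative for large $|x|$, contradicting (7).

Only case 3 remains. There $\mathcal R$ is countably infinite, and each of its points is isolated and therefore carries positive mass. ∎

**Remark 1.** In case 1, [1] passes from $\Delta\equiv0$ directly to a Gaussian output by invoking invertibility of the channel kernel. The Hankel transform argument in [1, Appendix H] requires decay at infinity. It is applied, however, to $\log f$ plus a quadratic, for which only a growth bound is known.

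Injectivity fails even for bounded radial functions. Choose $\kappa>0$ with $J_0(a\kappa)=0$. The function $J_0(\kappa|y|)$ is the average of $e^{j\langle\omega,y\rangle}$ over $|\omega|=\kappa$, so (2) gives
$$
\mathbb E\,J_0(\kappa|x+\mathbf W|)=0\qquad\text{for all }x\in\mathbb C.
$$
This is the classical obstruction in the Pompeiu problem [11]. For this reason we deconvolve only the Gaussian noise, and treat the radar term with Proposition 1.

## IV. Conclusion

We gave a short proof that the optimal input of the AWGN channel with additive radar interference is unique and supported on an infinite, locally finite family of concentric circles. The radar term makes the output non-Gaussian, so the output density has a complex zero. That zero prevents the KKT condition from holding with equality everywhere, which makes the modulus discrete. The bound $\lambda<1$ makes its support infinite.

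## V. Appendices

### A. The supremum in (3) is attained

Take inputs $\mathbf X_n$ of power at most $\mathsf S$ whose rates tend to $\mathsf C(\mathsf S)$. Their laws are tight, so along a subsequence they converge weakly to the law of some $\mathbf X$ with $\mathbb E|\mathbf X|^2\le\mathsf S$.

Since $f_{\mathbf W}$ is bounded and continuous, the output densities $f_n$ converge pointwise to the output density $f$ of $\mathbf X$. Since $\mathbb E|\mathbf Y_n|^2\le\mathsf S+\mathsf I+1$, uniform integrability gives $\mathbb E|\mathbf Y_n|\to\mathbb E|\mathbf Y|$. With the probability density $q(y)=e^{-|y|}/(2\pi)$, we have
$$
h(f_n)=\log(2\pi)+\mathbb E|\mathbf Y_n|-\int\Big(f_n\log\frac{f_n}{q}-f_n+q\Big),
$$
and likewise for $f$. The integrand is nonnegative, so Fatou's lemma gives $\limsup h(f_n)\le h(f)$. Thus $\mathbf X$ is optimal. ∎

### B. Derivation of the KKT condition in (7)

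Fix $x\in\mathbb C$ and $0<t<1$. Consider the input that equals $x$ with probability $t$ and follows the optimal law otherwise. Its power is at most $\mathsf S+t(|x|^2-\mathsf S)$, and its output density is $f_t=(1-t)f+tf_{\mathbf W}(\cdot-x)$. By (6), and then by nonnegativity of relative entropy,
$$
\begin{aligned}
h(f)+t\lambda(|x|^2-\mathsf S)\ \ge\ h(f_t)&=-(1-t)\,\mathbb E\log f_t(\mathbf Y)-t\,\mathbb E\log f_t(x+\mathbf W)\\
&\ge(1-t)h(f)-t\,\mathbb E\log f_t(x+\mathbf W).
\end{aligned}
$$
Subtracting $(1-t)h(f)$ and dividing by $t$ gives
$$
h(f)+\lambda(|x|^2-\mathsf S)\ge\mathbb E\big[-\log f_t(x+\mathbf W)\big].
$$
Let $t\downarrow0$. Since $-\log f_t\ge0$ and $f_t\to f$ pointwise, Fatou's lemma gives $\Delta(x)\ge0$. Finally, $\mathbb E\Delta(\mathbf X)=\lambda(\mathbb E|\mathbf X|^2-\mathsf S)\le0$, so $\Delta(\mathbf X)=0$ almost surely. ∎

### C. Proof of Proposition 1

Suppose that $\Phi$ has a zero. It lies outside $[0,\infty)$, so it equals $(b-a)^2$ for some non-real $b$. Put $u_\pm=(b\pm a)^2$ and fix $R>|b|$.

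Let $\mathcal U$ be the finite set consisting of $u_+$ and the zeros of $\Phi$ in the disc $|v|<(R+a)^2$. Let $m_u\ge0$ be the order of vanishing of $\Phi$ at $u$. Then $\mathcal U$ avoids $[0,\infty)$, it contains the two distinct points $u_\pm$, and $m_{u_-}\ge1$.

*Separating the zeros.* Write
$$
\frac{\Phi'(v)}{\Phi(v)}=H(v)+\sum_{u\in\mathcal U}\frac{m_u}{v-u},
$$
with $H$ analytic in $|v|<(R+a)^2$. Let $P=r^2+2ar\cos\Theta+a^2$, which equals $|r+ae^{j\Theta}|^2$ for real $r$. Since $r\,\partial P/\partial r=P+r^2-a^2$, differentiating $M(r)=\mathbb E\log\Phi(P)$ gives, for $-R<r<R$,
$$
rM'(r)=\mathbb E\big[(P+r^2-a^2)H(P)\big]+\sum_{u\in\mathcal U}m_u\big(1+T_u(r)\big),
$$
where
$$
T_u(r):=(r^2-a^2+u)\,\mathbb E\frac1{P-u}.
$$
For complex $r$ with $|r|<R$ we have $|P|\le(|r|+a)^2<(R+a)^2$, so the term containing $H$ is analytic there. Since $M$ is a polynomial,
$$
\sum_{u\in\mathcal U}m_uT_u(r)=G(r),\qquad -R<r<R, \tag{9}
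$$
for some $G$ analytic in the disc $|r|<R$.

*Leaving the real line.* For real $B$ and complex $A\notin[-|B|,|B|]$,
$$
\Big(\mathbb E\frac1{A+B\cos\Theta}\Big)^2=\frac1{A^2-B^2}.
$$
This is an elementary integral when $A>|B|$, and it extends to the other values of $A$ by analyticity. Taking $A=r^2+a^2-u$ and $B=2ar$ gives, for real $r$,
$$
T_u(r)^2=\frac{(r^2-a^2+u)^2}{Q_u(r)},\qquad Q_u(r):=\big((r-a)^2-u\big)\big((r+a)^2-u\big). \tag{10}
$$
No $Q_u$ with $u\in\mathcal U$ has a real root. For each root $c$ of these finitely many polynomials, delete the ray $\{tc:t\ge1\}$ from the disc $|r|<R$. The remaining open set $\Omega$ is star-shaped about $0$, is dense in the disc, and contains $(-R,R)$.

On $\Omega$, each $1/Q_u$ has an analytic square root. By continuity, one choice of its sign agrees with $\mathbb E[1/(P-u)]$ on all of $(-R,R)$. So each $T_u$ extends analytically to $\Omega$, and (9) and (10) hold throughout $\Omega$ by the Identity Theorem.

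*Comparing residues.* Let $r\to b$ within $\Omega$, and abbreviate the subscripts $u_\pm$ to $\pm$. We have $Q_u(b)=0$ only for $u=u_\pm$, so by (10) every other $T_u$ stays bounded. By (9),
$$
m_-T_-+m_+T_+=O(1). \tag{11}
$$
Direct substitution gives
$$
b^2-a^2+u_\pm=2b(b\pm a),\qquad Q_\pm'(b)=\mp8ab(b\pm a)\ne0 .
$$
Hence, by (10),
$$
(r-b)\,T_\pm(r)^2\ \longrightarrow\ \mp\frac{b(b\pm a)}{2a}. \tag{12}
$$
In particular, $T_\pm=O(|r-b|^{-1/2})$. Multiplying (11) by $(r-b)(m_-T_--m_+T_+)$ therefore gives
$$
(r-b)\big(m_-^2T_-^2-m_+^2T_+^2\big)\to0 .
$$
By (12), and since $b\neq0$, this means
$$
m_-^2(b-a)+m_+^2(b+a)=0 .
$$
The imaginary part of the left-hand side is $(m_-^2+m_+^2)\,\Im b$. It is nonzero because $m_-\ge1$ and $b$ is not real. This contradiction shows that $\Phi$ has no zeros. ∎
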